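# The Spectral Staircase in the Transition from an Elliptical to an Oval Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trace formulas for the ellipse, and the uniform approximations for its deformation into an oval, are formal expansions that treat one family of orbits at a time. We prove a trace formula with a remainder estimate for the unsmoothed spectral staircase of a deformed ellipse. The deformation is any smooth one with the two symmetries of the ellipse. Its size $\varepsilon$ may be as large as $k^{-1+\eta}$, where $k$ is the wave number, so the range extends from intact tori to tori broken into isolated orbits. The formula is uniform through the bifurcations of the minor axis. Its mean-square error is smaller by a power of $k$ than the contribution $k^{1/2}$ of one torus. We also show that the remainder in the two-term Weyl law is $O(k^{2/3})$ in this range, and we determine the variance of the staircase as a function of $\varepsilon k$. For analytic deformations the variance decays at most logarithmically.

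## 1 Introduction

The spectrum of an integrable billiard is related to its tori of periodic orbits by the Berry–Tabor formula [1]. Sieber [2] worked this out for the ellipse, including a uniform approximation for the tori that bifurcate from the minor axis. The separatrix and the limit of small eccentricity were examined further in [3, 4].

A perturbation breaks the tori. Their contributions are then multiplied by modulation factors, which are due to Ozorio de Almeida [5] and were extended in [6, 7]. In [2] these were combined with formulas for bifurcations and tested numerically on a deformation of the ellipse into Berry's oval.

These approximations come without error bounds. The rigorous Poisson formula for billiards [8] concerns orbits of bounded length, and hence only a smoothed spectrum. The staircase $N(k)$ itself involves all orbits, including those near the separatrix and the boundary. To resolve its fluctuations, which are of size $k^{1/2}$, one has to control orbits with more than $k^{1/2}$ reflections.

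Results of this precision rely on integrability or on exact families of periodic orbits. Kuznetsov [9] proved the remainder estimate $O(k^{2/3})$ for the ellipse. A lower bound $k^{1/2}$ on average is proved in [10]. Mean-square expansions are known for lattice points in ovals [11] and for Liouville surfaces [12]. For general convex billiards there is no power saving over $O(k)$ [13]. Comparison with the ellipse does not help, because a deformation of size $\varepsilon\sim1/k$ already displaces $N(k)$ by an amount of order $k$.

In the present paper we prove that the modulated sum over tori represents the exact staircase of the deformed billiard, which is in general not integrable. The result is the theorem at the beginning of section 3. To our knowledge it is the first formula of this kind for non-integrable deformations of a billiard. The form of the individual terms is that of [1, 2, 5, 6]. What is new is that their sum gives $N(k)$ with a proved error, uniformly through the transition.

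Two ingredients of the proof are borrowed. The separation of resonant from non-resonant states is a version of the gauge transform used for periodic operators [14, 15]. The treatment of long orbits by spacing estimates follows the lattice point literature, see [11, 16].

Section 2 collects properties of the ellipse. In section 3 we reduce the oval to a finite unitary matrix, evaluate the contributions to the staircase one by one, and apply the result to the variance.

## 2 The elliptical billiard

We write $e(y)=\exp(2\pi\mathrm iy)$, and $\langle y\rangle$ for the distance from $y$ to the integers.

### 2.1 Classical mechanics of the elliptical billiard

Let the ellipse have semi-axes $a>b$ and perimeter $L$, and put $c=\sqrt{a^2-b^2}$. The coordinates $(c\cosh u\cos v,\,c\sinh u\sin v)$ map the rectangle $[0,U]\times[0,\pi/2]$, with $\sinh U=b/c$, onto a quarter ellipse. At unit momentum
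$$p_u^2=c^2\sinh^2u-\alpha,\qquad p_v^2=c^2\sin^2v+\alpha,\qquad -c^2\le\alpha\le b^2 .$$
The caustic is an ellipse for $\alpha>0$ and a hyperbola for $\alpha<0$. Integrating over the allowed intervals, we define
$$J_u=\frac1\pi\int p_u\,du,\qquad T_u=\int\frac{du}{2p_u},\tag{1}$$
and likewise $J_v$ and $T_v$. Then $dJ_u/d\alpha=-T_u/\pi$ and $dJ_v/d\alpha=T_v/\pi$.

We label tori by $x=J_v$ and write
$$J_u=G(x),\qquad \rho=-G'=T_u/T_v,\qquad \Gamma=|G''| .$$
The minor axis is $x=0$, the separatrix is $x_s=c/\pi$, and the motion along the boundary is $x_m=L/4\pi$. At these points $G$ equals $b/\pi$, $(a-c)/\pi$ and $0$.

The twist does not vanish. Put $\alpha_+=\max(\alpha,0)$. The substitutions $\lambda=c^2\sinh^2u$ and $\lambda=-c^2\sin^2v$, and the equality of the two real periods of an elliptic integral, give
$$4T_u=\int_{\alpha_+}^{b^2}\frac{d\lambda}{\sqrt{\lambda(\lambda+c^2)(\lambda-\alpha)}},\qquad 
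4T_v=\int_{\alpha_+}^{\infty}\frac{d\lambda}{\sqrt{\lambda(\lambda+c^2)(\lambda-\alpha)}} .\tag{2}$$
For $\alpha<0$ the logarithmic $\alpha$-derivative of the integrand decreases with $\lambda$, so $d\rho/d\alpha>0$. For $\alpha>0$ we shift $\lambda$ by $\alpha$. The logarithmic derivative then increases with $\lambda$, and the upper limit in $T_u$ decreases with $\alpha$, so $d\rho/d\alpha<0$. Thus $\rho$ increases from $(2/\pi)\arcsin(b/a)$ to $1$ and then decreases to $0$. Equation (2) also continues $G$ analytically to $x<0$.

Let $\sigma$ be the distance from $x$ to $\{x_s,x_m\}$. The signs $\approx$ and $\lessapprox$ denote bounds up to powers of $\log(2+1/\sigma)$. Near $\alpha=0$, $T_v$ has a logarithmic singularity, while $T_v-T_u$ is smooth and positive. From this and (2),
$$\begin{gathered}\Gamma\gtrsim1,\qquad|\partial_x^jG''|\lessapprox\Gamma\sigma^{-j},\\ \Gamma\approx\sigma^{-1},\quad 1-\rho\approx1\quad\text{near }x_s,\\ \Gamma^{-1}\asymp\rho\asymp T_u\asymp\sigma^{1/2}\quad\text{near }x_m .\end{gathered}\tag{3}$$

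A torus $\gamma$ of periodic orbits of the quarter ellipse is specified by integers $0<m<n$ and a solution $x_\gamma$ of $\rho(x)=m/n$. Here $n$ is the number of reflections on the arc, and repetitions count as different tori. As in [2] we admit complex tori, with $x_\gamma<0$; we keep those with $\alpha\ge-2c^2$. The length and amplitude of a torus are
$$l_\gamma=2\pi\big(nG(x_\gamma)+mx_\gamma\big),\qquad A_\gamma=\frac{1}{\pi n^{3/2}\,\Gamma(x_\gamma)^{1/2}} .\tag{4}$$

### 2.2 Quantum mechanics of the elliptical billiard

We impose Dirichlet conditions on the arc and fix one of the four symmetry classes. Let $s_1=1$ or $-1$ for a Dirichlet or Neumann condition on the major axis, let $s_2$ refer to the minor axis, and put $\beta_{1,2}=(1+s_{1,2})/4$. The Maslov constants are
$$(\beta_u,\beta_v)=\begin{cases}(3/4,\ \beta_1+\beta_2),&\alpha>0,\\(\beta_1+1/2,\ \beta_2+1/4),&\alpha<0.\end{cases}\tag{5}$$
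With $h=1/k$, separation of variables leads to
$$\mathcal L_u=-h^2\partial_u^2-c^2\sinh^2u,\qquad\mathcal L_v=-h^2\partial_v^2-c^2\sin^2v .$$
The torus $\alpha$ corresponds to the energies $-\alpha$ and $\alpha$ of these two operators. We need their eigenvalues and matrix elements close to the singular energies.

Both operators have the form $-h^2\partial_z^2-q(z)$ on an interval $[0,\ell]$, with $q$ increasing and $q(0)=0$. For $E$ in a bounded set let $p=(E+q)^{1/2}$, and let $z_0$ be the turning point ($z_0=0$ if $E>0$). Let $J$, $T$, $\beta$ be as in (1) and (5), and let $\Delta$ be the distance from $E$ to $\{0,-q(\ell)\}$.

The natural length scale is $s=\Delta$ for $\mathcal L_u$ near $E=-b^2$, and $s=\Delta^{1/2}$ otherwise. The large parameter is $\nu=s\Delta^{1/2}/h$, and $T\gtrsim s\Delta^{-1/2}$. Put
$$t(z)=\int_z^\ell\frac{dz}{2p},\qquad\hat g_\mu(E)=\frac1T\int_0^Tg(z(t))\cos\frac{\pi\mu t}{T}\,dt .$$

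**Lemma 1.** Let $E_0<E_1<\dots$ be the eigenvalues and $y_i$ the normalized eigenfunctions, positive just to the left of $\ell$. If $\nu=\nu(E_i)$ is large, $|E_i-E_{i'}|\ll\Delta$ and $\mu=i-i'$, then
$$kJ(E_i)=i+\beta+O(1/\nu),\tag{6}$$
$$\Big|\int g\,y_iy_{i'}\,dz-\hat g_\mu(E_i)\Big|\lesssim\|g\|_{C^1}(\log k)^C\Big(\frac{\nu^{-2/3}}{1+|\mu|}+\frac{1+|\mu|}{\nu}\Big).\tag{7}$$

*Proof.* Put $\xi=(z-z_0)/s$. Terms containing $\xi$ are absent below if $E>0$.

For $E<0$ and small $|\xi|$ the equation reads $y_{\xi\xi}+\nu^2(p^2/\Delta)y=0$. The function $p^2/\Delta$ has a simple zero and is smooth in $\xi$, uniformly in $E$. Hence the Airy approximation [17, ch. 11, Thm 3.1] applies uniformly. Elsewhere we use the Liouville–Green approximation [17, ch. 6], whose error is bounded by
$$h\int\big(|q''||p|^{-3}+q'^2|p|^{-5}\big)\,dz=O(1/\nu).$$
For $E<0$ the condition at $z=0$ changes the recessive solution by an amount exponentially small in $\nu$.

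With $\Phi=h^{-1}\int_{z_0}^zp\,dz$, the solution satisfying the left boundary condition therefore obeys, for $\xi\ge\nu^{-2/3}$,
$$\big(p^{1/2}y,\ p^{-1/2}hy'\big)=\big(\sin(\Phi+\Phi_0),\ \cos(\Phi+\Phi_0)\big)+O\big(\nu^{-1}(1+\xi^{-3/2})\big).\tag{8}$$
Here $\Phi_0=\pi/4$, $0$ or $\pi/2$ for a turning point, a Dirichlet end or a Neumann end. For $\xi\le\nu^{-2/3}$ one has $|y|\lesssim\tilde p^{-1/2}$ and $|hy'|\lesssim\tilde p^{1/2}$, where $\tilde p=|p|+\Delta^{1/2}\nu^{-1/3}$. In the forbidden region there is exponential decay on the scale $\xi\sim\nu^{-2/3}$. The condition at $\ell$ and the count of zeros give (6).

*Diagonal elements.* We claim that the solution (8) satisfies
$$\int gy^2\,dz=\int g\,dt+O(T\nu^{-1}\log\nu).$$
If $E>0$, this follows from (8) after one integration by parts in the oscillating term. The same computation works for $E<0$ if $g(z_0)=0$ and $|g'|\lesssim1/s$ near $z_0$, since the factor $\xi$ makes the errors integrable up to a logarithm.

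For general $g$ we subtract $g(z_0)g_*$, where $g_*=(2p^2F'+q'F)/q'(z_0)$ and $F$ is a bump function of width comparable to $s$ with $F(z_0)=1$. Then $g_*(z_0)=1$, and $\int g_*dt=0$ because $g_*/2p$ is a multiple of $(pF)'$. The differential equation gives
$$\int(2p^2F'+q'F)\,y^2\,dz=-\tfrac12h^2\int F'''y^2\,dz,$$
so $\int g_*y^2\,dz=O(T\nu^{-2})$. This proves the claim. The case $g=1$ shows that the normalization factor is $T^{-1/2}(1+O(\nu^{-1}\log\nu))$, and (7) follows for $\mu=0$.

*Off-diagonal elements.* Differentiation of the defining integrals, after rescaling by $s$ in the case of $T$, gives
$$|\partial_Et(z)|\lesssim\frac T\Delta\,(1+\xi^{-1/2}),\qquad|T'(E)|\lesssim\frac T\Delta .\tag{9}$$
The Wronskian $\mathcal W=h(y_i\partial_zy_{i'}-y_{i'}\partial_zy_i)$ vanishes at both ends. Hence
$$\int g\,y_iy_{i'}\,dz=-\frac{h}{E_i-E_{i'}}\int g'\mathcal W\,dz,\qquad\frac{E_i-E_{i'}}h=\frac{\pi\mu}T\big(1+O(|\mu|/\nu)\big).$$
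Measure the phases in (8) from $\ell$ and use (9). For $\xi\ge\xi_0=\nu^{-2/3}+C|\mu|/\nu$ this gives, up to the error in the normalization,
$$T\mathcal W=-\sin\frac{\pi\mu t}T+O\Big(\frac{1+\xi^{-3/2}}\nu+\frac{|\mu|(1+\xi^{-1})}\nu+\frac{\mu^2(1+\xi^{-1/2})}\nu\Big).$$
The region $\xi\le\xi_0$ contributes $O(\xi_0)$ to $T\int|\mathcal W|\,dz$. Finally $(\pi\mu)^{-1}\int g'\sin(\pi\mu t/T)\,dz=\hat g_\mu$, by partial integration. ∎

We note two consequences. By (6) and monotonicity, the number of eigenvalues below any bounded energy $E$ is $kJ(E)+O(\log k)$. By (9), at fixed angle $t/T$ one has $|\partial_Ez|\lesssim T/\Delta$, and $|\partial_Ez|\lesssim1$ for $\mathcal L_u$ near $E=-b^2$.

## 3 The oval billiard

Let $\Omega_\varepsilon$ be obtained by moving the boundary of the ellipse a distance $\varepsilon f$ along the outer normal. The function $f$ is smooth and symmetric about both axes. It may, for example, be the displacement that carries the ellipse to the oval of [2].

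Let $N(k)$ count the eigenvalues below $k^2$ in the chosen symmetry class, and put
$$\bar N(k)=\frac{|\Omega_\varepsilon|}{16\pi}k^2-\frac{L/4+s_1a+s_2b}{4\pi}k .$$

The orbits of a torus $\gamma$ are labelled by an angle variable $\theta\in\mathbb R/\mathbb Z$. Let an orbit meet the arc at the points $P_1,\dots,P_n$, at angles $\vartheta_1,\dots,\vartheta_n$ to the tangent. Its first-order change of length and the modulation factor of the torus are
$$\delta_\gamma(\theta)=2\sum_{i=1}^nf(P_i)\sin\vartheta_i,\qquad M_\gamma(\tau)=\int_0^1e^{\mathrm i\tau\delta_\gamma(\theta)}\,d\theta .\tag{10}$$
For a complex torus, $\delta_\gamma$ is $2n$ times the value of $f$ at the end of the minor axis.

For an elliptical caustic we put $F_\gamma=1$. For a hyperbolic caustic we put
$$F_\gamma(k)=\frac{e^{\mathrm i\pi/4}}{\sqrt\pi}\int_{-z_\gamma}^\infty e^{-\mathrm iz^2}dz,\qquad z_\gamma=\operatorname{sign}(x_\gamma)\sqrt{k(l_\gamma-2nb)} .$$
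Let $\phi_\gamma=2\pi(n\beta_u+m\beta_v)\mp\pi/4$, with the upper sign for elliptical caustics. The sum over tori with at most $R$ reflections is
$$S_R(k)=\sqrt k\sum_{\gamma:\,n\le R}A_\gamma\operatorname{Im}\Big[e^{\mathrm i(kl_\gamma-\phi_\gamma)}F_\gamma(k)\,M_\gamma(\varepsilon k)\Big].\tag{11}$$
We use the norm $\|g\|_K^2=K^{-1}\int_K^{2K}|g(k)|^2dk$.

**Theorem.** There are absolute constants $\eta,\eta'>0$ such that, for large $K$, $|\varepsilon|\le K^{-1+\eta}$ and $1\le R\le K^\eta$,
$$\|N-\bar N-S_R\|_K\lesssim K^{1/2}R^{-\eta'},\tag{12}$$
$$|N(k)-\bar N(k)|\lesssim k^{2/3}\qquad(K\le k\le2K).\tag{13}$$
The implied constants are uniform for $(a,b)$ in compact subsets of $\{a>b>0\}$ and for $f$ in bounded subsets of $C^\infty$.

Adding the four classes gives the result for the full oval. If $\delta_\gamma$ consists of a constant and one harmonic, $M_\gamma$ is a phase times the Bessel function $J_0$ of [2, 5]. No such assumption is made here. The isolated orbits of [2] do not appear separately, because away from bifurcations each contributes only $O(1)$ to $N$.

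In the proof $\tau=\varepsilon k$, and we use the parameters
$$Q=K^\eta,\qquad\Lambda=Q^{C_1},\qquad\sigma_1=\Lambda^{-8},\qquad R_1=\lceil\sigma_1^{-C_2}\rceil,\qquad P=K^{1/5}.$$
Exponents denoted by $C$ are absolute and do not depend on $C_1$, $C_2$ or $\eta$. We choose $C_1$ large, then $C_2$ large, and then $\eta$ so small that every power of $R_1$ that occurs is below $K^{0.01}$. Factors of $\tau$ and $\log K$ are absorbed in $Q^C$. A term is called *negligible* if its norm is $O(K^{1/2}/Q)$.

### 3.1 Reduction to the energy shell

Let $\Psi_\varepsilon$ map the ellipse conformally onto $\Omega_\varepsilon$, with $\Psi_\varepsilon(0)=0$ and $\Psi_\varepsilon'(0)>0$. It commutes with the two reflections. It is smooth up to the boundary and depends smoothly on $\varepsilon$ [18], so $\Psi_\varepsilon=\mathrm{id}+\varepsilon\Psi^{(1)}+O(\varepsilon^2)$. Put
$$w=2c^2(\sinh^2u+\sin^2v)\operatorname{Re}\,(\Psi^{(1)})'.$$
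This function is smooth, and even about $u=0$, $v=0$ and $v=\pi/2$. By conformal invariance of the Dirichlet integral, $N(k)$ is the number of negative eigenvalues of
$$D+W+O(k\varepsilon^2),\qquad D=k(\mathcal L_u+\mathcal L_v),\qquad W=-\tau w,$$
on the rectangle. The operator $D$ is diagonal in the product basis, whose elements we call sites $(i,j)$. The sites with the same $v$-quantum number $j$ form a row.

From now on $t,\theta\in\mathbb R/\mathbb Z$ are the angle variables of the $u$- and $v$-motions, measured from $u=U$ and $v=\pi/2$. Along a trajectory $d\theta/dt=\rho$. Define
$$V(t,\theta;x)=\frac{T_u}{\pi}\,w\big(u(t),v(\theta)\big).$$
Let $V_l(t;x)$ be its Fourier coefficients in $\theta$, and $\bar V(x)$ its mean over both angles. Section 2 gives
$$|\partial_\theta^jV|\lessapprox T_u,\qquad|\partial_xV|\lessapprox\Gamma,\qquad|\partial_x^{j+1}\bar V|\lessapprox\Gamma\sigma^{-j},\qquad V-V_0=O(x).\tag{14}$$
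At $x=0$ we have used that $(v-\pi/2)^2$ is a smooth function of $(\theta,x)$ which vanishes with $x$.

On a real torus,
$$2\pi\int_0^nV(t,\theta+\rho t;x_\gamma)\,dt=\delta_\gamma(\theta).\tag{15}$$
Indeed, the left side is the integral of $\operatorname{Re}\,(\Psi^{(1)})'$ along the orbit with respect to arc length. Integrating it along each chord leaves the normal component of $\Psi^{(1)}$ at the reflection points. This component is $f$ on the arc and zero on the axes.

We write $\operatorname{ind}$ for the number of negative eigenvalues. If $D$ has discrete spectrum but is not bounded below, $\operatorname{ind}(D+W)-\operatorname{ind}D$ is defined by following the eigenvalues as the bounded term $W$ is switched on. It is monotone in $W$.

**Lemma 2.** Let $\Pi$ be a projection that commutes with $D$ and contains the spectral subspace $|D|\le2P$. Suppose $\|W\|\le\mu$ and $\|[D,W]\Pi\|\le\mu$, where $1\le\mu\ll P$. Then, with $\delta$ a constant multiple of $\mu^4P^{-3}$,
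$$\operatorname{ind}(D+\Pi W\Pi+\delta)\le\operatorname{ind}(D+W)\le\operatorname{ind}(D+\Pi W\Pi-\delta).$$

*Proof.* Put $\tilde D=D+\Pi W\Pi$ and $Y=W-\Pi W\Pi$, and let $\Pi_0$ project on $|D|\le P$. The operator $Z=Y\Pi_0=(1-\Pi)W\Pi_0$ satisfies $\|DZ-ZD\|\le\mu$. Hence $2P\|Z\|\le\mu+P\|Z\|$, that is $\|Z\|\le\mu/P$. Since $\Pi_0Y\Pi_0=0$, the Cauchy–Schwarz inequality gives
$$\pm Y\le128\,\mu^2P^{-3}+\tfrac1{32}P\,(1-\Pi_0).$$
The commutator bound gives $\|D^2\varphi\|\le2\|\tilde D^2\varphi\|+O(\mu^2)\|\varphi\|$, so $D^4\le8\tilde D^4+O(\mu^4)$. The function $g(y)=y/(y+P^4)$ is operator monotone and subadditive. Therefore
$$1-\Pi_0\le2g(D^4)\le16\,g(\tilde D^4)+O(\mu^4P^{-4}).$$
Thus $\pm Y\le\delta/2+\frac12Pg(\tilde D^4)$. The claim follows because $Pg(y^4)\le|y|$. ∎

We now define a model operator. The smaller of the two parameters $\nu$ of Lemma 1 is comparable to
$$\nu(x)=K|\alpha|(\alpha+c^2)(b^2-\alpha)^{3/2}.$$
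Put $x_j=(j+\beta_v)/k$. Row $j$ is *good* if $x_j$ lies in the region to which $\beta_v$ refers and $\nu(x_j)\ge K^{0.45}$. All other rows are *bad*.

Let $\zeta(x)$ be a smooth cut-off. It vanishes where $\nu\le2K^{0.45}$ or $x\le K^{-0.3}$, and equals one where $\nu\ge4K^{0.45}$ and $x\ge2K^{-0.3}$. With $\bar x=(x_j+x_{j'})/2$, define a time-periodic Hermitian matrix on the good rows by
$$H_{jj}=kG(x_j)-\beta_u+\tau V_0(t;x_j),\qquad H_{jj'}=\tau\zeta(\bar x)V_{j-j'}(t;\bar x)\quad(0<|j-j'|\le Q),\tag{16}$$
all other entries being zero. Let
$$\mathcal K=(2\pi\mathrm i)^{-1}\partial_t-H(t),\qquad\omega_j=\pi/T_u(x_j).$$

On the good rows the model is $D'+W'=\omega^{1/2}\mathcal K\omega^{1/2}$, in the basis $e(it)$, $i\in\mathbb Z$. Here $D'_{ij}=\omega_j(i+\beta_u-kG(x_j))$, and $W'$ contains the terms with $\tau$. On the bad rows we put $D'=D$ and $W'=0$. By convention $\operatorname{ind}D'$ counts only sites with $i\ge0$.

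Let $\Pi$ project on the sites with $|D|\le3P$. Put $r_0=Q^C\min(1,K^{0.45}/\nu)$ on good rows and $r_0=Q^C$ on bad rows. On the range of $\Pi$ the two operators compare as follows.

1. On good rows, (6) and Taylor's formula give $|D-D'|\lesssim Q^CP^2/\nu$. Outside the range of $\Pi$, $D$ and $D'$ have the same sign.
2. Entries of $W$ with $|j-j'|>Q$ are $O(K^{-\infty})$. The reason is that the $d$-fold commutator of $\mathcal L_v$ with $w$ is $O(h^d)$ at bounded energy, while the two eigenvalues differ by at least $hQ^{1/2}$.
3. Consider two good rows with $|j-j'|\le Q$. Expand $w$ in the functions $\cos2\mu v$, apply (7) in each variable, and sum over $|i-i'|\lesssim P\log K$. Apart from the cut-off $\zeta$, the corresponding block of $W-W'$ has norm at most $Q^C(\nu^{-2/3}+P^2/\nu)\lesssim Q^CK^{0.4}/\nu$. This includes the cost of evaluating the classical coefficients at $\bar x$.
4. The cut-off for $x\le2K^{-0.3}$ costs $Q^Cx\lesssim Q^CK^{0.4}/\nu$ by (14). Where $\nu\lesssim K^{0.45}$, and on bad rows, we use the trivial bound $Q^C$.

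By Schur's test, the difference of the two operators on the range of $\Pi$ lies between $-r_0$ and $r_0$.

Both operators satisfy the hypotheses of Lemma 2 with $\mu=Q^C$. For $D+W$ this holds because $[D,w]=-k(2h^2\nabla w\cdot\nabla+h^2\Delta w)$. For the model it holds because $\omega\,\partial_tw$ and $\omega\rho$ are bounded and $\omega_j$ varies slowly. The shift $\delta=Q^CK^{-0.6}$ and the term $O(k\varepsilon^2)$ are absorbed in $r_0$. We obtain
$$\operatorname{ind}(D'+W'+r_0)\le N(k)\le\operatorname{ind}(D'+W'-r_0).\tag{17}$$

The positive factors $\omega^{1/2}$ do not change the index. Let $e(\lambda)$ run through the eigenvalues of the monodromy matrix of $\dot\varphi=2\pi\mathrm iH(t)\varphi$. The eigenvalues of $\mathcal K$ are the numbers $i-\lambda$. If the $\lambda$ are followed continuously from $H=0$, Liouville's formula gives $\sum\lambda=\int_0^1\operatorname{Tr}H\,dt$. Hence the index of $\mathcal K$ is
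$$\mathcal N[H]=\sum\lceil\lambda\rceil=\int_0^1\operatorname{Tr}H\,dt+\sum\big(\tfrac12+\psi(\lambda)\big),\qquad\psi(y)=\lceil y\rceil-y-\tfrac12 .\tag{18}$$
It increases with $H$. It is unchanged if $\mathcal K$ is conjugated by $e^{\mathrm i\chi(t)}$ with $\chi$ Hermitian and periodic. For a diagonal $H$ of the form (16) it equals $\sum_j\lceil y_j\rceil$, where
$$y_j=kG_\varepsilon(x_j)-\beta_u,\qquad G_\varepsilon=G+\varepsilon\bar V .$$
On the good rows $G_\varepsilon''$ obeys the same bounds as $G''$.

### 3.2 Separation of the resonances

Define
$$d(x)=\min_{1\le l\le Q}\langle l\rho(x)\rangle,\qquad\hat d=d\,(K/\Gamma)^{1/2}.$$
Let $\kappa(x)$ be a fixed smooth monotone function of $\hat d/\Lambda$, equal to $0$ for $\hat d\le\Lambda$ and to $1$ for $\hat d\ge2\Lambda$.

Write $H=H^0+H^1$ with $H^0=\operatorname{diag}(kG(x_j)-\beta_u)$. Let $H^{\rm nr}$ consist of the off-diagonal entries of $H$ multiplied by $\kappa(\bar x)$. With $\Theta=H^0_{jj}-H^0_{j'j'}$, put
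$$\chi_{jj'}(t)=\frac{2\pi}{e(\Theta)-1}\int_0^1e(s\Theta)\,H^{\rm nr}_{jj'}(t-s)\,ds .$$
Since $\Theta=-(j-j')\rho(\bar x)+O(Q^C\Gamma/K)$, we have $\langle\Theta\rangle\ge d/2$ wherever $\kappa\ne0$. The matrix $\chi$ is Hermitian and periodic, and it solves $\mathrm i[\chi,\mathcal K+H^1]=H^{\rm nr}$. Differentiating $e^{\mathrm is\chi}(\mathcal K+(1-s)H^{\rm nr})e^{-\mathrm is\chi}$ in $s$ gives
$$e^{\mathrm i\chi}\mathcal Ke^{-\mathrm i\chi}=\mathcal K+H^{\rm nr}-\int_0^1e^{\mathrm is\chi}\,\mathrm i\big[\chi,H^1-(1-s)H^{\rm nr}\big]e^{-\mathrm is\chi}\,ds .$$

All matrices in the commutator have band width $Q$. By (3) and (14) we have the following bounds, where we use $1/\sigma\lessapprox\Gamma/d$.

| Matrix | Size of an entry | Change in one step along a diagonal |
|---|---|---|
| $H^1$, $H^{\rm nr}$ | $Q^C$ | $Q^C\Gamma/(Kd)$ |
| $\chi$ | $Q^C/d$ | $Q^C\Gamma/(Kd^2)$ |

Band matrices with constant diagonals commute. The entries of the commutator are therefore $O(Q^C\hat d^{-2})$. Hence the commutator, and also $r_0/\omega$, lie between $\pm r$, where
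$$r(x)=Q^C\Big[(\hat d+\Lambda)^{-2}+T_u\min(1,K^{0.45}/\nu)\Big].\tag{19}$$

This bound survives the conjugation. On the support of $\chi$ we have $|\partial_x\log r|\lesssim Q^C(\Gamma/d+1/x)$ and $x\gtrsim K^{-0.3}$. Thus
$$\|r^{1/2}\chi r^{-1/2}-\chi\|\lesssim Q^C(\Lambda^{-2}+K^{-0.2})\ll1 .$$
It follows that $r^{1/2}e^{-\mathrm is\chi}r^{-1/2}$ is bounded, and so $e^{\mathrm is\chi}re^{-\mathrm is\chi}\lesssim r$. We absorb the constant in $r$.

The total weight is small. Using $dx=|d\rho|/\Gamma$ and $\Gamma\gtrsim1$,
$$K\int r\,dx\lesssim Q^C\Big(\int_0^1\frac{d\rho}{d^2+\Lambda^2/K}+K^{0.45}\Big)\lesssim\frac{Q^CK^{1/2}}\Lambda .\tag{20}$$

The remaining matrix $H-H^{\rm nr}$ is diagonal except where $\zeta\ne0$ and $\hat d<2\Lambda$. There $\rho$ is close to a reduced fraction $m_0/n_0$ with $n_0\le Q$. The fractions $0$ and $1$ do not occur, by (3). To each such resonance we assign the *block* $B$ of rows within $4\Lambda(K/\Gamma)^{1/2}$ rows of it. There are at most $2Q^2$ blocks, and they are disjoint and invariant.

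Let $H_B$ be the restriction of $H-H^{\rm nr}$ to $B$. Put $r_j=r(x_j)$ and $r_B=\max_Br$. Then (17) becomes $N^-\le N\le N^+$, with
$$N^\pm=N^\pm_{\rm bad}+\sum_{j\text{ outside blocks}}\lceil y_j\pm r_j\rceil+\sum_B\mathcal N[H_B\pm r_B].\tag{21}$$
Here $N^\pm_{\rm bad}$ is the number of sites in bad rows with $D<\pm Q^C$. Sums over $j$ run over good rows.

### 3.3 The area and perimeter contributions

There are $O(K^{0.45}\log K)$ bad rows near $x=0$ and $x_s$. By the remark after Lemma 1, each contributes $kG(j/k)+O(Q^C)$ to $N^\pm_{\rm bad}$.

The bad rows beyond the last good row $j_*$ are counted by columns. Put $x_*=x_{j_*}+1/2k$. Only $O(K^{0.45})$ columns contribute. By (6), column $i$ contains
$$k\Big(G^{-1}\big(\tfrac{i+3/4}{k}\big)-x_*\Big)_++O\big(Q^C+K^{1/3}(i+1)^{-4/3}\big)$$
of the sites that are counted. The sum over $i$ is
$$k^2\int_{x_*}^{x_m}G\,dx-\tfrac14k(x_m-x_*)+O(Q^CK^{0.45}).$$

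For the other rows we use the midpoint rule, noting that $G'$ has bounded variation. Altogether, $N^\pm_{\rm bad}+\sum_j(y_j+\frac12)$ equals, up to $O(Q^CK^{0.45})$,
$$k^2\int_0^{x_m}G_\varepsilon\,dx+k\Big[(\tfrac14-\beta_2)G(0)+(\tfrac14-\beta_1)G(x_s)-\beta_1x_s-\tfrac14(x_m-x_s)\Big].$$
The term with $G(x_s)$ comes from the jump of $\beta_v$ at the separatrix. The bracket equals $-(L/4+s_1a+s_2b)/4\pi$.

The identity $\int d\alpha/(p_up_v)=\pi$ gives $\int\bar V\,dx=(4\pi)^{-1}\iint w\,du\,dv$, and in the same way $\int G\,dx=\pi ab/16\pi$. So the first term is the area term, up to $O(\varepsilon^2k^2)$. Thus
$$N^\pm_{\rm bad}+\sum_j\big(y_j+\tfrac12\big)=\bar N(k)+O(Q^CK^{0.45}).\tag{22}$$

We can now prove (13). Call an interval *admissible* if $x$, $\sigma$ and $\Gamma$ vary on it by bounded factors. The good set is a union of $O(Q^C)$ admissible intervals $Z$ on which $r$ also varies by a bounded factor. Replace $r$ by its maximum $r_Z$ on each of them. Van der Corput's theorem [16] gives
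$$\Big|\sum_{x_j\in Z}\psi(y_j\pm r_Z)\Big|\lesssim K|Z|(\Gamma/K)^{1/3}+(K/\Gamma)^{1/2}.$$
Since $\Gamma^{1/3}$ is integrable, the sum over $Z$ is $O(K^{2/3})$. By (18), replacing each $H_B$ by its diagonal costs $O(Q^C\Lambda K^{1/2})$ in total. With (20)–(22) this proves (13).

For (12) we rewrite (21) and (22) as
$$N^\pm-\bar N=\sum_j\psi(y_j)+\sum_B\Delta_B^\pm+O(X+Q^CK^{0.45}),\tag{23}$$
where
$$\Delta_B^\pm=\mathcal N[H_B\pm r_B]-\sum_{j\in B}\lceil y_j\rceil,\qquad X=\sum_j\big(r_j+\mathbf 1_{\langle y_j\rangle\le r_j}\big).$$

### 3.4 Contributions of long orbits

We need two standard tools. The first follows from Gallagher's lemma [19] and the Cauchy–Schwarz inequality. Let $\mu_\gamma$ be probability measures such that at most $\mathfrak m$ of their supports meet any interval of length $1/K$. Then
$$\Big\|\sum_\gamma a_\gamma\int e^{\mathrm ikl}d\mu_\gamma(l)\Big\|_K^2\lesssim\mathfrak m\sum_\gamma|a_\gamma|^2 .\tag{24}$$

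The second is a spacing estimate. Consider the real tori with $Y<n\le2Y$ whose distance from $\{0,x_s,x_m\}$ is at least $\sigma_0$. Then
$$\text{an interval of length }Y^{-1/3}\text{ contains }O(\sigma_0^{-C}Y^{2/3})\text{ of their lengths.}\tag{25}$$

To see this, write $l=2\pi n\,\mathcal G(m/n)$, where $\mathcal G=G+\rho x$, $\mathcal G'=x$ and $|\mathcal G''|=1/\Gamma$. A level curve $m=g(n)$ of $l$ has $g''=-\mathcal G''\mathcal G^2/(nx^3)$. This is of order $1/Y$ up to factors $\sigma_0^{\pm C}$. The Erdős–Turán inequality and the second derivative test [16] then show that $\langle g(n)\rangle\lesssim\sigma_0^{-1}Y^{-1/3}$ for only $O(\sigma_0^{-C}Y^{2/3})$ values of $n$. The same holds for $G_\varepsilon$ if $\sigma_0\gtrsim\sigma_1$.

**Lemma 3.**

(a) Let $Z$ be an admissible interval in the good set, and let $\varphi$ have bounded size and variation on $Z$. Then
$$\Big\|\sum_{x_j\in Z}\varphi(x_j)e(ny_j)\Big\|_K\lesssim QK^{1/2}\big(|Z|+(n\Gamma)^{-1}\big)^{1/2}.$$

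(b) Let $\varphi$ be smooth on the scale $\sigma_1$ and supported at distance $\gtrsim\sigma_1$ from $\{0,x_s,x_m\}$. For $|c_n|\le1$ and $Y\le K^{0.55}$,
$$\Big\|\sum_{Y<n\le2Y}c_n\sum_j\varphi(x_j)e(ny_j)\Big\|_K\lesssim\sigma_1^{-C}K^{1/2}Y^{5/6}.$$

(c) Consider the terms of (11) from real tori with $Y<n\le2Y$, where $Y\le R_1$. Replace $F_\gamma$ by bounded constants, and allow $M_\gamma$ to be replaced by $e(n\tau\bar V(x_\gamma))$. The norm of their sum is

- $O(K^{1/2}\sigma_0^{1/4})$ for the tori within $\sigma_0$ of $\{x_s,x_m\}$;
- $O(K^{1/2}(\sigma_0^{1/2}+Y^{-1/2}))$ for the tori within $\sigma_0$ of $0$;
- $O(K^{1/2}\sigma_0^{-C}Y^{-1/6})$ for the others.

*Proof.* (a) Expand the square. The diagonal terms give $O(K|Z|)$. For $j\ne j'$, the $k$-derivative of $n(y_j-y_{j'})$ is $n$ times the difference of $G_\varepsilon-xG_\varepsilon'$ at $x_j$ and $x_{j'}$. It has size $nx\Gamma|j-j'|/K$. By (3), its variation on the interval of integration exceeds its size by at most a power of $\log K$. Integration by parts bounds the mean over $k$ by $Q/(nx\Gamma|j-j'|)$. There are $O(Kx)$ values of $j$, and summation gives the claim.

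(b) Poisson summation in $j$ and stationary phase give $\sqrt k\sum_\gamma a_\gamma e^{\mathrm ikl_\gamma}+O(1)$, with lengths formed from $G_\varepsilon$. There are $O(Y^2)$ terms, and $|a_\gamma|\lesssim Y^{-1/2}$. Apply (24) and (25).

(c) We use (24) with measures supported within $O(|\varepsilon|n)$ of $l_\gamma$. The last bound follows from (25) and $\sum A_\gamma^2\lesssim1/Y$.

For the first two bounds fix $n$. Since $\partial l/\partial m=2\pi x$, the lengths of each type are separated by $\gtrsim1/n$, which is much larger than $|\varepsilon|n$. Hence $\mathfrak m=O(1)$. An admissible interval contains $O(1+n\Gamma|Z|)$ of these tori. So $\sum_m1/\Gamma$ is $O(\sigma_0^{1/2}+n\sigma_0)$ near $x_s$ and $x_m$, and $O(1+n\sigma_0)$ near $0$. Now sum the norms over $n$. ∎

We also use Vaaler's approximation [20]. For each integer $T\ge1$ there are coefficients $c_n=(1+O(n^2/T^2))/\pi n$ such that
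$$\Big|\psi(y)-\sum_{0<n<T}c_n\sin2\pi ny\Big|\lesssim\frac1T\sum_{|n|<T}\Big(1-\frac{|n|}T\Big)e(ny).\tag{26}$$
Up to a constant, the right side also majorizes the indicator of $\langle y\rangle\le1/4T$.

We show that $X$ is negligible. The rows with $x\le K^{-0.52}$ contribute $O(Q^CK^{0.48})$.

Next take the rows within distance $\sigma_1$ of $0$, $x_s$, $x_m$ or a resonance of order at most $Q$. Divide them into $O(Q^C)$ admissible intervals on which $r\asymp r_Z$. The majorant (26) with $T\asymp\max(1,1/r_Z)$ and Lemma 3(a) bound the norm for one interval by
$$K|Z|r_Z+Q^CK^{1/2}\big(|Z|^{1/2}+(r_Z/\Gamma)^{1/2}\big).$$
Here $|Z|\lesssim\sigma_1$ and $r_Z/\Gamma\lesssim Q^C\Lambda^{-2}$. By (20) the total is negligible.

On the remaining rows $d\gtrsim\sigma_1$, and so $r\le K^{-0.54}$. The majorant with $T\asymp K^{0.54}$ and Lemma 3(b) give the bound $K^{0.46}+\sigma_1^{-C}K^{1/2}T^{-1/6}$, which is negligible.

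### 3.5 Contributions of tori and bifurcations

Consider the first sum in (23). Take a partition of unity $1=\varphi_s+\varphi_0+\varphi_b$ that is smooth on the scale $\sigma_1$. The function $\varphi_s$ is supported within $2\sigma_1$ of $\{x_s,x_m\}$, $\varphi_0$ within $2\sigma_1$ of $0$, and $\varphi_b$ at distance at least $\sigma_1$ from all three points.

Apply (26) with $T\asymp K^{0.54}$. Its right side contributes a negligible amount by Lemma 3(a) and (b). The following parts of the Fourier sum are also negligible.

- All terms with $\varphi_s$ have norm $O(Q^CK^{1/2}\sigma_1^{1/4})$, by (a).
- The terms with $\varphi_0$ and $n\ge R_1$ have norm $O(Q^CK^{1/2}(\sigma_1^{1/2}+R_1^{-1/2}))$, by (a).
- The terms with $\varphi_b$ and $n\ge R_1$ have norm $O(\sigma_1^{-C}K^{1/2}R_1^{-1/6})$, by (b).

For $n<R_1$ we restore the $O(K^{0.45})$ bad rows near $x=0$. On each side of the separatrix the truncated Poisson formula [16] turns $\sum_j(1-\varphi_s(x_j))e(ny_j)$ into
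$$\sum_{|m|\le2n}k\,e(-n\beta_u-m\beta_v)\int(1-\varphi_s)\,e(n\tau\bar V)\,e\big(k(nG+mx)\big)\,dx+O(R_1^C).$$
The stationary points are the $x_\gamma$, and the only end point is $x=0$.

For a hyperbolic caustic we introduce $z$ by $2\pi k(nG+mx)=kl_\gamma-z^2$. The end point becomes $z=-z_\gamma$. We replace the amplitude by its value at $z=0$; the difference contributes $O(R_1^C)$, by partial integration. This produces the factor $F_\gamma$, as in [1, 2]. For complex tori we use $\bar V(0)$ in place of $\bar V(x_\gamma)$, at the same cost. Elliptical caustics need only ordinary stationary phase.

Up to negligible terms we obtain
$$\sum_j\psi(y_j)=\sqrt k\sum_{n<R_1}\big(1-\varphi_s(x_\gamma)\big)A_\gamma\operatorname{Im}\Big[e^{\mathrm i(kl_\gamma-\phi_\gamma)}F_\gamma\,e\big(n\tau\bar V(x_\gamma)\big)\Big].\tag{27}$$
This contains the mean change of length of each torus, but not its break-up.

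### 3.6 Broken torus contribution

A block centred within $\sigma_1$ of $x_s$ or $x_m$ has $O(\Lambda K^{1/2}\sigma_1^{1/4})=O(K^{1/2}/\Lambda)$ rows. By (18), $|\Delta_B^\pm|\lesssim Q^C|B|$. These blocks are therefore negligible.

Let $B$ be any other block, with resonance $\rho=m_0/n_0$ and monodromy matrix $U_B$. Then $|B|\lesssim\Lambda K^{1/2}$ and $r_B\lesssim Q^C\Lambda^{-2}$. We compute $\operatorname{Tr}U_B^n$ for $n<R_1$.

Pass to the interaction picture with respect to the diagonal of $H_B$. The entry $(j,j')$ acquires the factor $e((j-j')\rho t)\,(1+O(R_1^CK^{-1/2}))$. The Dyson series can be truncated after $R_1^C$ terms with error $O(K^{-\infty})$. Hence $(U_B^n)_{jj}$ depends only on the rows within $R_1^C$ of $j$.

On these rows the generator is, up to $O(R_1^CK^{-0.3})$, the Toeplitz matrix with symbol
$$\tau\big(1-\kappa(x_j)\big)(V-V_0)(t,\theta+\rho t),$$
where $V$ is taken at the resonance. Here (14) allows us to remove $\zeta$ and the restriction $|l|\le Q$. Toeplitz operators on $\mathbb Z$ commute, so time ordering can be dropped:
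$$(U_B^n)_{jj}=e(ny_j)\,\mathcal M_n\big(1-\kappa(x_j)\big)+O(R_1^CK^{-0.3}),$$
$$\mathcal M_n(s)=\int_0^1e\Big(s\tau\int_0^n(V-V_0)(t,\theta+\rho t)\,dt\Big)d\theta .\tag{28}$$

If $n_0\nmid n$, the Kusmin–Landau inequality [16] and partial summation give $\operatorname{Tr}U_B^n=O(R_1^CK^{0.2})$.

If $n_0\mid n$, the sum over $j$ has one stationary point, at the centre of the block. It belongs to the torus $\gamma$ with $m=nm_0/n_0$. The function $\kappa$ vanishes on $\gtrsim\Lambda(K/\Gamma)^{1/2}/Q$ rows on either side of it. Beyond these rows the phase has derivative $\gtrsim n\Lambda K^{-1/2}/Q$ modulo integers, and $\mathcal M_n(1-\kappa)$ has variation $O(nQ^C)$. Stationary phase and the first derivative test give
$$\operatorname{Tr}U_B^n=\Big(\frac k{n\Gamma}\Big)^{1/2}e^{\mathrm i(kl_\gamma-\phi_\gamma)}\,e(n\tau\bar V)\,\mathcal M_n(1)+O\big(Q^CK^{1/2}/\Lambda\big).\tag{29}$$
By (15), $e(n\tau\bar V)\,\mathcal M_n(1)=M_\gamma(\tau)$. The same computation with $\mathcal M_n=1$ evaluates $\sum_{j\in B}e(ny_j)$.

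We insert this in (18) and apply (26) with $T=R_1$. The right side of (26), and the replacement of $c_n$ by $1/\pi n$, cost
$$O\big(\Lambda K^{1/2}R_1^{-1/2}+Q^CK^{1/2}/\Lambda\big).$$
The shift by $\pm r_B$ adds $\pm|B|r_B$ to the trace in (18) and multiplies $U_B^n$ by $e(\pm nr_B)$. This costs
$$O\big(|B|r_B+K^{1/2}r_B^{1/2}+Q^CK^{1/2}/\Lambda\big).$$
Both errors remain negligible after summation over all blocks. Up to such terms,
$$\Delta_B^\pm=\sqrt k\sum_{n<R_1,\ n_0\mid n}A_\gamma\operatorname{Im}\Big[e^{\mathrm i(kl_\gamma-\phi_\gamma)}\big(M_\gamma(\tau)-e(n\tau\bar V(x_\gamma))\big)\Big].\tag{30}$$

### 3.7 The joint contribution

We add (27) and (30). For $|x_\gamma|\gtrsim K^{-0.3}$ one has $|z_\gamma|\gtrsim K^{0.2}$. There $F_\gamma$ equals $1$ for real tori and $0$ for complex tori, up to $O(K^{-0.2})$. So for the tori that belong to a block, (30) replaces $e(n\tau\bar V)$ in (27) by $M_\gamma$.

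For the other tori at distance at least $2\sigma_1$ from $\{x_s,x_m\}$ the two factors already agree up to a negligible error. If $x_\gamma\lesssim K^{-0.3}$, this follows from $V-V_0=O(x)$. If the primitive period exceeds $Q$, only harmonics $V_l$ with $|l|>Q$ survive the integration in (28), and these are $O(K^{-\infty})$.

The tori within $2\sigma_1$ of $\{x_s,x_m\}$ are negligible by Lemma 3(c), whatever their weights. Hence $N^\pm-\bar N-S_{R_1-1}$ is negligible, and so is $N-\bar N-S_{R_1-1}$.

It remains to lower the cut-off to $R$. The tori with $|x_\gamma|\le K^{-0.3}$ and $n<R_1$ all have the same ratio $m/n$, since different ratios differ by at least $R_1^{-2}$. Those with $n>R$ therefore contribute $O(K^{1/2}R^{-1/2})$.

For the other tori we replace $F_\gamma$ by $1$ or $0$. We apply Lemma 3(c) on dyadic ranges $Y\ge R$, with $\sigma_0$ a small fixed negative power of $Y$. Each range then has norm $O(K^{1/2}Y^{-\eta'})$ for an absolute $\eta'\in(0,1/2)$. Summation gives (12), and the theorem is proved. ∎

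### 3.8 The variance of the staircase

The theorem determines how the size of the fluctuations changes during the transition. Define
$$\mathcal V(\tau)=\frac12\sum_{\gamma\text{ real}}A_\gamma^2\,|M_\gamma(\tau)|^2 .$$
The series converges uniformly in $\tau$, since $A_\gamma^2\lesssim n^{-3}$.

**Corollary.** For all but countably many values of $b/a$ the following hold.

(i) If $\varepsilon=\tau/K$ with $\tau$ fixed, then
$$\lim_{K\to\infty}\frac1K\int_K^{2K}\frac{(N(k)-\bar N(k))^2}{k}\,dk=\int_1^2\mathcal V(\tau y)\,dy .$$

(ii) If $f$ is analytic, then $\mathcal V(\tau)\gtrsim1/\log\tau$ for $\tau\ge2$. As $\tau\to\infty$, $\mathcal V(\tau)$ tends to $\frac12\sum A_\gamma^2$, summed over the real tori on which $\delta_\gamma$ is constant. In particular it tends to zero if all tori break at first order.

*Proof.* (i) We exclude the countably many ellipses that are exactly at a bifurcation. We show that, outside another countable set, all real tori have different lengths.

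Put $a=1$. Each $l_\gamma$ is analytic in $b$ on an interval starting at $b=0$. So it suffices to distinguish two tori as $b\to0$. In this limit
$$T_u\lesssim\operatorname{arcsinh}(b|\alpha|^{-1/2}),\qquad T_v\asymp\log(2/|\alpha|).$$
The condition $T_u/T_v=m/n$ then forces $\alpha=O(b^{2+\delta})$ for some $\delta>0$. Hence $l_\gamma$ differs by $o(b^2)$ from its value at the separatrix,
$$2n(a-c)+2mc=2m+(n-m)b^2+O(b^4).$$
This determines $m$ and $n$. The two types of caustic lie on opposite sides of this value, because $G$ is concave for $x<x_s$ and convex for $x>x_s$.

For fixed $R$, the function $S_R/\sqrt k$ is thus a finite sum with distinct frequencies. Its amplitudes $M_\gamma(\tau k/K)$ vary on the scale $K$, and $F_\gamma$ tends to $1$ or $0$. The cross terms therefore vanish as $K\to\infty$. Letting $R\to\infty$ in (12) gives (i).

(ii) Take the tori with elliptical caustic, coprime $m$ and $n$, and $1/3\le m/n\le2/3$. For these, $\delta_\gamma$ is a sum over $n$ equally spaced translates of a periodic function that is analytic in a fixed strip. Its oscillation is therefore exponentially small in $n$. Hence $|M_\gamma(\tau)|\ge1/2$ as soon as $n$ exceeds a constant multiple of $\log\tau$. These tori have $A_\gamma^2\asymp n^{-3}$, and summation gives the lower bound.

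If $\delta_\gamma$ is analytic and not constant, then $M_\gamma(\tau)\to0$ by the Riemann–Lebesgue lemma. The limit follows by dominated convergence. ∎

## 4 Conclusions

We have shown that the sum over tori of the ellipse, with Fresnel factors for the bifurcations and modulation factors for the break-up, gives the exact staircase of a non-integrable oval. With $R=K^\eta$, the mean-square error is smaller than the fluctuations by a power of $K$. The separatrix, the whispering gallery orbits and all long orbits are included in this estimate, and no non-degeneracy of the perturbation is assumed. Kuznetsov's bound $O(k^{2/3})$ persists throughout the transition.

The variance behaves differently from the contribution of a single torus. A torus that breaks into non-degenerate orbits loses its weight like a power of $\varepsilon k$. For an analytic deformation, however, tori with more than about $\log(\varepsilon k)$ reflections are still effectively intact. They keep the normalized variance above a multiple of $1/\log(\varepsilon k)$.

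The result has limits. The exponent $\eta$ is small, and we have not optimized it. The deformation must have both reflection symmetries, and the estimates are not uniform as the ellipse approaches the circle. The theorem does not cover a fixed deformation as $k\to\infty$. In that limit the chaotic layers contain too many states to be absorbed in the error term.
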